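# Short proofs of the cut theorem for Ramsey-type principles over RCA₀\* and of its companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori-Carones, Kołodziejczyk and Kowalik proved that a pseudo-second-order sentence holds in a model of $\mathsf{RCA}_0^*$ if and only if it holds on a given proper $\Sigma^0_1$-cut. We prove this from $\Sigma^0_1$-collection, using one explicit map for both directions. The same map gives a one-paragraph proof of their theorem that COH is never computably true. We also prove their equivalences between long and normal principles without the grouping lemma. Finally, we show that weak König's lemma cannot be dropped from one of these equivalences, which answers a question of theirs.

## 1. Statements and previous work

### Definitions

$\mathsf{RCA}_0^*$ has $\Delta^0_1$-comprehension, bounded induction and exponentiation. $\mathsf{WKL}_0^*$ adds weak König's lemma. Let $(M,\mathcal X)\models\mathsf{RCA}_0^*$. We write $\Delta_1(A)$ for the family of subsets of $M$ that are $\Delta_1$-definable from $A$, with number parameters.

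A *cut* is a nonempty initial segment closed under successor. For a proper cut $I$, the $m$-ary relations of $(I,\mathrm{Cod}(M/I))$ are the *coded* ones. These are the sets $c\cap I^m$, where $c$ is an $M$-finite set of $m$-tuples. No further closure of $I$ is assumed.

Each of the following principles asks for an *unbounded* solution.

- $\mathsf{RT}^n_k$: a homogeneous set for a $k$-colouring of $[\mathbb N]^n$. Here $n,k$ are standard.
- $\mathsf{CAC}$: a chain or an antichain in a partial order on $\mathbb N$.
- $\mathsf{ADS}$: a set on which a given linear order of $\mathbb N$ agrees with $\le$ or with $\ge$.
- $\mathsf{CRT}^2_2$: a set $S$ on which a given $c:[\mathbb N]^2\to2$ is *stable*. This means that for each $x\in S$, the function $c(x,\cdot)$ is eventually constant on $S$.
- $\mathsf{COH}$: a set on which each member of a given sequence of functions $R_e:\mathbb N\to2$ is eventually constant.

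A set *has cardinality $\mathbb N$* if it has finite subsets of every size. The long principle $\ell\text{-}\mathsf{CRT}^2_2$ asks for a solution of cardinality $\mathbb N$. The long principle $\ell\text{-}\mathsf{ADS}^{\rm seq}$ asks for a sequence $(s_n)_{n\in\mathbb N}$ that is strictly monotone in the given linear order.

A *pseudo-second-order* (pSO) sentence has the form

> for all relations $\bar R$ and every unbounded $D$, there is an unbounded $H\subseteq D$ with $(H,\le,\bar R)\models\gamma$.

Here $\gamma$ is any second-order sentence in the language $(\le,\bar R)$. Its relation quantifiers range over those relations on $H$ that belong to the ambient structure.

### The theorems

The main theorem of [FKK] is the cut theorem.

**Theorem 1.** *Let $I$ be a proper $\Sigma^0_1$-definable cut of $(M,\mathcal X)\models\mathsf{RCA}_0^*$. Let $\chi$ be a pSO sentence, or one of $\mathsf{RT}^n_k,\mathsf{CAC},\mathsf{ADS},\mathsf{CRT}^2_2$. Then*
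$$(M,\mathcal X)\models\chi\iff(I,\mathrm{Cod}(M/I))\models\chi .$$

That paper has two further headline results, which we also prove in full.

**Theorem 2.** *$\mathsf{COH}$ fails in every model of $\mathsf{RCA}_0^*$ of the form $(M,\Delta_1(A))$.*

**Theorem 3.**

(a) $\mathsf{RCA}_0^*\vdash\mathsf{ADS}\leftrightarrow\ell\text{-}\mathsf{ADS}^{\rm seq}$.

(b) $\mathsf{WKL}_0^*\vdash\mathsf{CRT}^2_2\leftrightarrow\ell\text{-}\mathsf{CRT}^2_2$.

The next statement is new, to my knowledge.

**Theorem 4.** *$\ell\text{-}\mathsf{CRT}^2_2$ fails in every model of $\mathsf{RCA}_0^*$ of the form $(M,\Delta_1(A))$.*

It follows (Section 5) that over $\mathsf{RCA}_0^*$ neither $\mathsf{CRT}^2_2$ nor $\mathsf{RT}^2_2$ implies $\ell\text{-}\mathsf{CRT}^2_2$. Both questions were asked in [FKK, §4].

### Known proofs, and what is simpler here

**Theorem 1.** Kołodziejczyk, Kowalik and Yokoyama [KKY] proved the case of $\mathsf{RT}^n_k$. The only general proof I know is that of [FKK, §3.2], which is still the reference in [KS]. It builds a cofinal set enumerated by $I$ and imports the Chong–Mourad coding lemma [CM]. It then gives two different transfer constructions, one for each direction, each with an isomorphism to verify.

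We keep the idea of transport along an order isomorphism, but use a single map, defined by a bounded formula, for both directions and all arities. No enumeration by $I$ is needed, and no coding lemma is cited. The coding is one application of collection, by the standard argument underlying [CM], and is written out in full.

**Theorem 2.** The proof in [FKK, §5] first derives $\Sigma^0_2$-separation from COH, following [Be, JS]. It then refutes separation using Turing functionals relative to $0'$, as formalized in [CY]. Sun [Su] later used the coding lemma to prove that COH implies $\Sigma^0_1$-induction. This reduces Theorem 2 to the classical case in which that induction holds.

Our proof uses no separation principle, jump, coding lemma or case distinction. It is a form of the classical splitting of infinite c.e. sets that needs no $\Sigma^0_1$-induction. It does not reprove Sun's theorem.

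**Theorem 3.** The proof in [FKK, §4] goes through a grouping lemma, which thins finite blocks "from below" and then repeatedly halves them "from above". For (a), the halving is continued beyond a cut by means of the coding lemma.

We keep only the thinning from below, as a single pigeonhole step. For (a), everything else is replaced by taking medians, and no cut appears. For (b), the repeated halving is replaced by one more pigeonhole step.

### Tools

We use the following basic facts about $\mathsf{RCA}_0^*$ [SS]. It proves $\Sigma^0_1$-collection. Bounded parts of sets and functions are coded and obey finite counting. Functions are closed under searches that always terminate and under bounded recursion.

Let $W=\{x:\exists w\,\theta(x,w)\}$, where $\theta$ is bounded and may have parameters. Put
$$W[s]=\{x<s:\exists w<s\ \theta(x,w)\},\qquad p(s)=\max\bigl(W[s]\cup\{0\}\bigr).$$
We call $p$ the *clock* of $W$: it returns the largest element seen so far. It belongs to $\mathcal X$, is nondecreasing, and satisfies $p(s)<s$ for $s>0$. Directly from the definition,
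$$\text{if }x\in W,\text{ then }x\le p(s)\in W\text{ for all sufficiently large }s.\tag{1}$$

## 2. Proof of the cut theorem

**Lemma.** *Let $D\in\mathcal X$ be unbounded in $M$, and let $E\subseteq I$ be coded and unbounded in $I$. There is an increasing bijection $p:D'\to E'$ between unbounded subsets $D'\subseteq D$ and $E'\subseteq E$, with $D'\in\mathcal X$, such that for every standard $m\geq 1$ and every $Z\subseteq(D')^m$,*
$$Z\in\mathcal X\iff p[Z]\text{ is coded.}$$
*In particular, $E'$ is coded.*

*Proof.* The set $E$ is $\Sigma^0_1$. Let $p$ be its clock. By (1), after dropping an initial segment of $D$, the set $p[D]$ is an unbounded subset of $E$. Keep the points at which $p$ takes a new value:
$$D'=\{s\in D:\ p(t)\ne p(s)\text{ for all }t\in D\text{ with }t<s\}.$$
Then $p$ is an increasing bijection from $D'$ onto $E'=p[D]$. The set $D'$ is unbounded, because a bound $u$ for it would give the bound $p(u)\in I$ for $E'$.

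If $c$ codes $p[Z]$, then $Z=\{\bar x\in(D')^m:p(\bar x)\in c\}\in\mathcal X$.

Conversely, let $Z\in\mathcal X$ and fix $b\in M\setminus I$. For $t\in D'$, the set
$$c_t=p\bigl[Z\cap[0,t]^m\bigr]=p[Z]\cap[0,p(t)]^m$$
is $M$-finite and is computed from $t$. Say that $t\in D'$ *refutes* an $M$-finite set $c\subseteq[0,b)^m$ if $c\cap[0,p(t)]^m\ne c_t$.

Suppose that all $2^{b^m}$ candidates $c$ are refuted. By collection, there is $u\in D'$ such that each is refuted by some $t\le u$. But no $t\le u$ refutes $c_u$. So some $c$ is never refuted. The intervals $[0,p(t)]$ exhaust $I$, so $c\cap I^m=p[Z]$. ∎

*Proof of Theorem 1 for pSO sentences.* In either structure, call an unbounded set *bad* if it carries relations $\bar R$ for which none of its unbounded subsets satisfies $\gamma$. Thus $\chi$ fails exactly when there is a bad set. Unbounded subsets of bad sets are bad.

The bijection in the Lemma preserves order and unboundedness, and it matches all the relations on $D'$ with all those on $E'$. So $D'$ is bad if and only if $E'$ is bad. Given a bad $D\subseteq M$, apply the Lemma with $E=I$. Given a bad $E\subseteq I$, apply it with $D=M$. ∎

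### The named principles

It remains to put each named principle $P$ into pSO form. Let $\chi_P$ be the pSO sentence whose $\gamma$ says: "if $\bar R$ is an instance of $P$, then the whole domain is a solution". Restrictions of instances are instances. So $\chi_P$ says exactly that $P$ holds for instances on arbitrary unbounded domains $D$. In particular it implies $P$.

The converse is the usual pullback, as in [KKY, FKK]. Given an instance on $D$, let $r(x)=\min\{d\in D:d\ge x\}$, and define an instance on the whole universe.

- For a colouring, give $x_1<\dots<x_n$ the colour of $r(x_1),\dots,r(x_n)$ if these are distinct, and colour $0$ otherwise.
- For an order, put $x\prec' y$ if $r(x)\prec r(y)$, or if $r(x)=r(y)$ and $x<y$.

Take a solution and keep only its first element in each fibre of $r$. The fibres are bounded, so this is still an unbounded solution. The map $r$ carries it isomorphically onto a solution inside $D$.

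In any model of $\mathsf{RCA}_0^*$ these sets exist by $\Delta^0_1$-comprehension; for the image, use $x\le r(x)$. On $I$ they are coded. To see this, evaluate the same definitions in $M$, with codes in place of the given sets and with searches bounded by $b$. For arguments in $I$, nothing outside $I$ is consulted.

Hence $P\leftrightarrow\chi_P$ holds in both structures, and Theorem 1 is proved. ∎

## 3. Proofs of Theorems 2 and 4

Work in $(M,\Delta_1(A))\models\mathsf{RCA}_0^*$. The usual universal $\Sigma_1(A)$ formula, available with bounded induction and exponentiation [HP], lists the $\Sigma_1(A)$-definable sets as $(W_e)_{e\in M}$. Let $p_e$ be the clock of $W_e$.

*Proof of Theorem 2.* Define, by bounded recursion and uniformly in $e$,
$$R_e(0)=0,\qquad R_e(s)=1-R_e(p_e(s))\quad(s>0).$$
Suppose $W_e$ is unbounded, and fix $k$. By (1), every sufficiently large $s\in W_e$ satisfies $k<p_e(s)\in W_e$. Then $p_e(s)$ and $s$ are elements of $W_e$ above $k$ on which $R_e$ differs. Thus
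$$R_e\text{ is not eventually constant on }W_e\text{ whenever }W_e\text{ is unbounded.}\tag{2}$$
Every set of the model is some $W_e$, so the instance $(R_e)_e$ has no solution. ∎

For Theorem 4 we let $W_e$ reserve a point $x$ and make $c(x,\cdot)$ follow $R_e$. Reserving witnesses is a classical device, as in [Jo].

*Proof of Theorem 4.* If $|W_e[s]|<2^e$, let $F_{e,s}=\emptyset$. Otherwise take the least $t\le s$ with $|W_e[t]|\ge2^e$, and let $F_{e,s}$ consist of the $2^e$ least elements of $W_e[t]$. Once nonempty, $F_{e,s}$ does not change with $s$. For $x<s$, put
$$c(x,s)=R_e(s)\quad\text{for the least }e<s\text{ with }x\in F_{e,s},$$
and put $c(x,s)=0$ if there is no such $e$.

Let $S=W_e$ be a set of cardinality $\mathbb N$. By collection, $F_{e,s}$ is eventually a fixed set $F\subseteq S$ of size $2^e$.

Some $x\in F$ lies in no $F_{d,s}$ with $d<e$. Otherwise collection would give a single $s$ with $F\subseteq\bigcup_{d<e}F_{d,s}$, and this union has at most $2^e-1$ elements.

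For this $x$ we have $c(x,s)=R_e(s)$ for all sufficiently large $s$. By (2), $c$ is not stable on $S$. ∎

## 4. Proof of Theorem 3

### Part (a)

Assume $\mathsf{ADS}$, and let $\prec$ be a linear order on $\mathbb N$. Put $a_i=(2i)!$. The numbers below $a_i$ cut the rest of the order into at most $a_i+1$ gaps. Also
$$a_{i+1}-a_i=a_i(4i^2+6i+1)>2i(a_i+1).$$
So one gap contains $2i+1$ numbers from $[a_i,a_{i+1})$. Search for such numbers
$$g(i,0)\prec g(i,1)\prec\dots\prec g(i,2i),$$
and call them *row $i$*. For $i<j$, the median $g(i,i)$ is a number less than $a_j$. It therefore lies either $\prec$-below all of row $j$ or $\prec$-above all of row $j$.

Apply $\mathsf{ADS}$ to the order on $\mathbb N$ that compares $i$ and $j$ by their medians. This gives an unbounded $H$ along which the medians are monotone. Reversing $\prec$ and each row if necessary, assume that they increase. Let $h(n)$ be the least element of $H$ that is at least $n$, and put
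$$s_n=g(h(n),n).$$

Take $n<n'$, and write $i=h(n)$ and $j=h(n')$. If $i=j$, then $s_n\prec s_{n'}$ by the ordering of the row. If $i<j$, then $g(i,i)\prec g(j,j)$, so $g(i,i)$ lies below all of row $j$. Since $n\le i$, we get $s_n\preceq g(i,i)\prec s_{n'}$. Thus $(s_n)_{n\in\mathbb N}$ is strictly increasing.

Conversely, given a strictly $\prec$-monotone sequence $(s_n)$, keep the terms that exceed all earlier terms numerically. For every $x$, one of the distinct numbers $s_0,\dots,s_{x+1}$ exceeds $x$. So the kept terms are unbounded, and whether $x$ is kept is decided by $s_0,\dots,s_{x+1}$. The kept terms therefore form a set, which is a solution to $\mathsf{ADS}$. ∎

### Part (b)

Sets of cardinality $\mathbb N$ are unbounded, which gives one direction. For the other, assume $\mathsf{WKL}_0^*+\mathsf{CRT}^2_2$ and let $c:[\mathbb N]^2\to2$. If every unbounded set has cardinality $\mathbb N$, we are done. Otherwise fix $b$ and an unbounded set $A$ with no $b$-element subset.

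Let $a_0=\min A$, and let $a_{i+1}$ be the least element of $A$ with $a_{i+1}-a_i\ge2^{a_i+b}(a_i+1)$. The indices for which $a_i$ is defined form a $\Sigma^0_1$-cut $J\subseteq[0,b)$. Each $x\ge a_0$ lies in a block $[a_i,a_{i+1})$, found by running the recursion up to $x$. In the following choices, always take the finite set with least code.

1. The map $y\mapsto(c(x,y))_{x<a_i}$ has at most $2^{a_i}$ values. Choose $G_i\subseteq[a_i,a_{i+1})$ of size $2^b(a_i+1)$ on which it is constant.

2. The partial function $(x,j)\mapsto c(x,\min G_j)$, defined for $j\in J$ and $x<a_j$, has a $\Sigma^0_1$ graph. It has a total extension $t:\mathbb N^2\to2$. To obtain $t$, apply weak König's lemma to the tree of binary strings $\sigma$ that contradict no value witnessed below $|\sigma|$. This tree has strings of every length.

3. The map $x\mapsto(t(x,j))_{j<b}$ has at most $2^b$ values. Choose $F_i\subseteq G_i$ of size $a_i+1$ on which it is constant, and let $f_i=\min F_i$.

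For $i<j$ in $J$, $x\in F_i$ and $y\in F_j$, we now have
$$c(x,y)=t(x,j)=t(f_i,j)=c(f_i,f_j).\tag{3}$$

By the pullback in Section 2, $\mathsf{CRT}^2_2$ gives an unbounded subset $H$ of $D=\{f_i:i\in J\}$ on which $c$ is stable. Let $S=\bigcup_{f_i\in H}F_i$. Both $D$ and $S$ are sets, since membership of $x$ is decided by computing its block. By (3), $c$ is stable on $S$. Since $|F_i|>a_i$ and $H$ is unbounded, $S$ has cardinality $\mathbb N$. ∎

## 5. Consequences

Theorems 1–4 are now proved. We record the conservation and non-implication results that follow from them. The deductions are the standard ones of [KKY, FKK], and no simplification is claimed for them. They use two standard facts [SS, Ka].

- **(F1)** If $(K,A)$ satisfies $\Delta_0(A)$-induction and exponentiation, and $M$ is a proper cut closed under exponentiation, then $(M,\Delta_1(A\cap M))\models\mathsf{RCA}_0^*$.
- **(F2)** Every countable model of $\mathsf{RCA}_0^*$ extends to a model of $\mathsf{WKL}_0^*$ with the same numbers.

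Write $\mathsf{RT}$ for the set of all $\mathsf{RT}^n_k$. A $\forall\Pi^0_3$ sentence is the universal closure of a $\Pi^0_3$ formula.

**Corollary.**

1. *If $(M,\mathcal X)\models\mathsf{RCA}_0^*$ and $\Sigma_1(A)$-induction fails for some $A\in\mathcal X$, then $(M,\mathcal X)$ and $(M,\Delta_1(A))$ agree on all sentences covered by Theorem 1.*
2. *$\mathsf{WKL}_0^*+\mathsf{RT}$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$. Hence so are $\mathsf{CAC}$, $\mathsf{ADS}$, $\mathsf{CRT}^2_2$, $\ell\text{-}\mathsf{ADS}^{\rm seq}$ and $\ell\text{-}\mathsf{CRT}^2_2$.*
3. *$\mathsf{RCA}_0^*+\mathsf{RT}$ proves neither $\mathsf{COH}$ nor $\ell\text{-}\mathsf{CRT}^2_2$.*
4. *None of $\mathsf{RT}^2_2,\mathsf{CAC},\mathsf{ADS},\mathsf{CRT}^2_2$ is arithmetically conservative over $\mathsf{RCA}_0^*$.*

*Proof.* For item 1, apply Theorem 1 to both structures with the same proper $\Sigma_1(A)$-cut.

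For items 2 and 3, let $\varphi=\exists A\,\exists a\,\forall y\,\exists z\,\pi$, with $\pi$ bounded, be consistent with $\mathsf{RCA}_0^*$. Take an $\aleph_1$-saturated model of $\mathsf{RCA}_0^*+\varphi$, with witnesses $A$ and $a$. Choose a nonstandard $a_0\ge a$. For standard $n$, let $a_{n+1}$ be the least $u>2^{a_n}$ with $\forall y\le a_n\,\exists z\le u\ \pi$. It exists by collection.

Let $M$ be the cut generated by the $a_n$. By saturation, $M$ is proper and every subset of $\omega$ has a code below $2^{a_0}$. By (F1), $(M,\Delta_1(A\cap M))\models\mathsf{RCA}_0^*+\varphi$. In this model, $\omega$ is defined by the $\Sigma^0_1$ formula "the recursion runs for $n$ steps". So the model satisfies $\mathsf{RT}$, by Theorem 1 and Ramsey's theorem. Theorems 2 and 4 now give item 3.

For item 2, pass to a countable elementary submodel and apply (F2). The sentence $\varphi$ persists, and $\mathsf{RT}$ persists by Theorem 1. The listed principles follow from $\mathsf{WKL}_0^*+\mathsf{RT}$, the long ones by Theorem 3.

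For item 4, let $P$ be one of the four principles. Take an $\omega$-model $\mathcal S$ of $\mathsf{WKL}_0$ consisting of low sets [Si]. In $\omega$-models $P$ implies COH [HS], and COH has a computable instance with no low solution [JS]. So $P$ fails in $\mathcal S$.

By Scott's theorem [Ka], there is a nonstandard $K\models\mathsf{PA}$ with $\mathrm{Cod}(K/\omega)=\mathcal S$. Let $M$ be the cut generated by the standard iterates of exponentiation on a nonstandard element. As above, $\omega$ is $\Sigma_1$-definable in $M$. By (F1) and Theorem 1, $(M,\Delta_1(\emptyset))\models\mathsf{RCA}_0^*+\neg P$. Thus $M$ falsifies the arithmetical sentence "either $\Sigma_1$-induction holds or the $\Delta_1$-sets satisfy $P$". By item 1, $\mathsf{RCA}_0^*+P$ proves that sentence. ∎
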